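\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb F}
\newcommand{\kk}{\Bbbk}
\newcommand{\PP}{\mathbb P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cR}{\mathcal R}
\newcommand{\Ds}{\mathcal D}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bZ}{\mathbf Z}
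\DeclareMathOperator{\N}{N}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}

\title{The classification of seven-dimensional semifields\\ over large finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Nagy and Zhou recently refuted Menichetti's assertion that every semifield of prime dimension over a large finite field is a field or a generalized twisted field. We give the correct classification in dimension seven. For every prime power $q>4802$, a seven-dimensional division algebra over $\F_q$ is isotopic to a field, to a generalized twisted field, or to a member of one two-parameter family containing the examples of Nagy and Zhou. In particular, for every prime $p>4802$ there are exactly $3p^2-11$ semifield planes of order $p^7$. The proof uses no computer calculation. It rests on a structure theorem, valid in every prime dimension, which attaches a genus to each component of the variety of zero divisors over the algebraic closure. A component of genus zero forces a field or a twisted field.
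\end{abstract}

\section{Introduction}

Removing associativity and commutativity from the axioms of a finite field gives the finite semifields. Their isotopy classes correspond to the isomorphism classes of semifield planes \cite{Albert60}, and they are the square additive rank-metric codes of largest size in which every nonzero word is invertible. We refer to \cite{Knuth,LP} for the general theory.

Classifications without extra hypotheses are rare. A semifield of dimension two over a central subfield is a field. In dimension three only fields and Albert's generalized twisted fields \cite{Albert61} occur, by a theorem of Menichetti \cite{Men77}. Several small orders have been settled by computer; see for instance \cite{RCR}. When the dimension has many divisors, semifields are abundant. K\"olsch, Santonastaso and Zhou \cite{KSZ} have shown that in dimension $2^r$ their number is not bounded by any polynomial in the order.

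Prime dimensions were long thought to be understood over large base fields. Kaplansky \cite{Kap} conjectured that dimension five would give only fields and twisted fields, and Menichetti \cite{Men96} published the same conclusion for every prime dimension. Nagy and Zhou \cite{NZ} exhibited a gap in that proof and constructed counterexamples in every prime dimension $n\ge5$, for all $q\equiv1\pmod3$. Their work reopens the question of what the semifields of prime dimension actually are.

In this paper we answer that question in dimension seven. Let $\sigma$ generate the Galois group of $F=\F_{q^n}$ over $\F_q$. For $a,b,c\in F^\times$, consider the trilinear form
\begin{equation}\label{eq:family}
 \Tr_{F/\F_q}\det\begin{pmatrix}
 x&y&z\\ ax^\sigma&by^\sigma&cz^\sigma\\
 aa^\sigma x^{\sigma^2}&bb^\sigma y^{\sigma^2}&cc^\sigma z^{\sigma^2}
 \end{pmatrix}.
\end{equation}
For odd $n\ge5$ it defines a division algebra precisely when $a,b,c$ have three different norms. We call these algebras \emph{determinant algebras}. They arise by freeing the coefficients in the multiplication of \cite{NZ}, and their division property comes from an adaptation of the factorization found there. Our main result, Theorem~\ref{thm:main}, says that nothing else occurs: \emph{for $q>4802$, every seven-dimensional division algebra over $\F_q$ is isotopic to a field, a generalized twisted field or a determinant algebra.} There are exactly $3q^2-11$ classes under $\F_q$-linear isotopy. To our knowledge, no classification in dimension seven was previously available for any $q$.

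We start, as Menichetti did, from the fact that the multiplication determinants split into linear factors over the algebraic closure. On the hyperplane defined by one factor, the multiplication matrices form a linear space of singular matrices. Such spaces are not classified in general, but those arising here are very special. We show that each component of the variety of zero divisors determines three coordinate subspaces, of total codimension $n-2g$, on which the multiplication tensor has rank $2g$ in all three directions. We call $g$ the genus. The restricted tensor is related to the notion of geometric rank in \cite{KMZ}, and we study it with the classical tools for spaces of matrices of bounded rank \cite{Flanders,AL80,AL81,EH}. Galois symmetry then turns the geometric information into additive combinatorics modulo $n$.

This structure theory holds for every odd prime $n$. The final analysis uses the inequality $g\le2$, which holds for $n=7$. We expect the same three families to exhaust every prime dimension over large fields, but we have not been able to prove this.

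Section~\ref{sec:prelim} fixes normal forms and recalls the results on matrix spaces that we need. Section~\ref{sec:construction} treats the determinant algebras. Section~\ref{sec:genus} develops the structure theory. Section~\ref{sec:seven} proves the classification and counts the isotopy classes.

\section{Preliminaries}\label{sec:prelim}

\subsection{Semifields and trilinear forms}

Put $F=\F_{q^n}$, and write $\Tr$ and $\N$ for the trace and norm to $\F_q$. A \emph{presemifield} of dimension $n$ is an $\F_q$-bilinear multiplication $*$ on $F$ without zero divisors. We identify it with the trilinear form $\tau(x,y,z)=\Tr(z(x*y))$. Two presemifields are \emph{isotopic} if their forms differ by invertible $\F_q$-linear substitutions in the three variables. For prime $q$ this is ordinary isotopy. Every presemifield is isotopic to a semifield, and permuting the variables of $\tau$ gives further presemifields \cite{Knuth}.

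We call a presemifield \emph{classical} if it is isotopic to a field or to a generalized twisted field $xy-cx^{q^t}y^{q^s}$. Equivalently, it is isotopic to one whose form is a sum of at most two expressions $\Tr(cx^{q^i}y^{q^j}z^{q^k})$. This property is invariant under permutations of the variables.

\subsection{Normal forms}

Let $\kk=\overline{\F}_q$ and $G=\mathbb Z/n\mathbb Z$. There is a unique \emph{split tensor}
\[
 T(X,Y,Z)=\sum_{i,j,k\in G}t_{ijk}X_iY_jZ_k,\qquad t_{i+1,j+1,k+1}=t_{ijk}^q,
\]
which specializes to $\tau$ at $X_i=x^{q^i}$, $Y_j=y^{q^j}$, $Z_k=z^{q^k}$. We regard $T$ as a trilinear form on $\kk^G$. A \emph{term} is a triple $(i,j,k)$ with $t_{ijk}\ne0$. Let $L(X)$, $R(Y)$ and $M(Z)$ be the matrices of the bilinear forms obtained by fixing one variable. Each has two kernels, one in each remaining variable.

We write $XY$ for the vector $T(X,Y,\cdot)$, and $e_i$ for the standard basis vectors in all three variables. Thus $e_ie_j=(t_{ijk})_k$. For $I\subseteq G$, let $H_I$ be the subspace on which the coordinates in $I$ vanish. Put $H_m=H_{\{m\}}$ and $\kk^S=H_{G\setminus S}$. A statement holds \emph{generically} if it holds on a dense open set.

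We say that $T$ is a \emph{normal form} if $\det L(X)$, $\det R(Y)$ and $\det M(Z)$ are nonzero multiples of $\prod X_i$, $\prod Y_j$ and $\prod Z_k$. The following reduction is essentially Menichetti's \cite{Men96}.

\begin{lemma}\label{lem:normal}
If $n$ is prime and $q>2n^4$, then every presemifield of dimension $n$ over $\F_q$ is isotopic to a normal form.
\end{lemma}
\begin{proof}
Let $D$ be one of the three determinants, written in $\F_q$-coordinates. It has degree $n$ and no nonzero rational zero. By \cite[Proposition~4.3]{NZ}, either $D$ is absolutely irreducible, or it is a product of $n$ independent conjugate linear forms over $F$. In the first case $D(1,U_2,\ldots,U_n)$ is absolutely irreducible. Since $q>2n^4$, it has an absolutely irreducible restriction to some rational affine plane \cite[Corollary~3.2]{CM}, and Weil's bound gives a rational zero. Hence the second case holds. A linear factor then identifies the underlying space with $F$ in such a way that $D$ becomes a multiple of the norm. Do this in each variable.
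\end{proof}

A determinant vanishes at a point to order at least the corank of the matrix there. For a normal form we therefore have
\begin{equation}\label{eq:corank}
 n-\rank L(X)\le\#\{i:X_i=0\},
\end{equation}
and likewise for $R$ and $M$.

The tensor is unchanged when all labels are translated and the coefficients are conjugated accordingly. Thus the set of terms is a union of translation orbits, and every assertion about $T$ has $n$ \emph{translates}. We shall freely permute the three variables, shift the labels of a single variable, and multiply all labels by a unit of $G$. The last operation replaces $x\mapsto x^q$ by another generator of the Galois group.

If the terms form at most two orbits, then $T$ is classical. The same holds if $j-i$ is constant on the terms, for then $\tau=\Tr(xy^{q^s}\ell(z))$ with $\ell$ linear and invertible.

\subsection{Spaces of matrices of bounded rank}

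The first lemma is due to Flanders and Atkinson--Lloyd \cite{Flanders,AL80}.

\begin{lemma}\label{lem:FA}
Let $\xi\mapsto L(\xi)$ be a linear family of bilinear forms over $\kk$. Let $L(X)$ have maximal rank, let $\cY,\cZ$ be its kernels, and let $A$ be the nondegenerate form it induces on the quotients. For all $\xi$ and all $Y\in\cY$, $Z\in\cZ$,
\[
 L(\xi)(Y,Z)=0,\qquad L(\xi)(Y,\cdot)\,A^{-1}\,L(\xi)(\cdot,Z)=0.
\]
\end{lemma}
\begin{proof}
These are the coefficients of $\epsilon$ and $\epsilon^2$ in the Schur complement of $L(X+\epsilon\xi)$, which vanishes identically.
\end{proof}

A space of bilinear forms of generic rank two over $\kk$ either vanishes on a pair of subspaces whose codimensions add up to two, or is equivalent, modulo common kernels, to the space of alternating $3\times3$ matrices \cite{AL81,EH}. In the first case the kernels of every form of rank two lie in those subspaces. This gives the next lemma.

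\begin{lemma}\label{lem:ranktwo}
Let $T'$ be a trilinear form such that $T'(X,\cdot,\cdot)$ has generic rank two. Suppose that in neither of the other variables do the generic kernels lie in a fixed proper subspace. Then $T'=\det(\bx,\by,\bz)$, where $\bx,\by,\bz$ are surjective linear maps from the three spaces to $\kk^3$.
\end{lemma}

We also use the Cauchy--Davenport theorem: for prime $n$ and nonempty $A,B\subseteq G$, one has $|A+B|\ge\min(n,|A|+|B|-1)$.

\section{Construction}\label{sec:construction}

In this section $n\ge5$ is odd. Denote the form \eqref{eq:family} by $\Ds_\sigma(a,b,c)$. With labels given by the powers of $\sigma$, its split tensor has the shape
\begin{equation}\label{eq:split}
 \sum_{m\in G}\kappa_m\det\begin{pmatrix}
 X_m&Y_m&Z_m\\ a_mX_{m+1}&b_mY_{m+1}&c_mZ_{m+1}\\
 a_ma_{m+1}X_{m+2}&b_mb_{m+1}Y_{m+2}&c_mc_{m+1}Z_{m+2}
 \end{pmatrix}.
\end{equation}
We allow arbitrary $\kappa_m,a_m,b_m,c_m\in\kk^\times$ here, and put $\alpha=\prod a_m$, $\beta=\prod b_m$, $\gamma=\prod c_m$.

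\begin{theorem}\label{thm:division}
Let $T$ be the tensor \eqref{eq:split}, and let $X$ have no zero coordinate. Then $L(X)$ is invertible if and only if $\alpha,\beta,\gamma$ are pairwise distinct. In particular, $\Ds_\sigma(a,b,c)$ is a presemifield if and only if $\N(a),\N(b),\N(c)$ are pairwise distinct, and it is then a normal form.
\end{theorem}
\begin{proof}
As in \cite[Theorem~3.1]{NZ}, we factor $L(X)$ into three binomial maps. Say that a sequence $(x_m)_{m\in\mathbb Z}$ has \emph{multiplier} $\alpha$ if $x_{m+n}=\alpha x_m$. Extend $x_m=a_0\cdots a_{m-1}X_m$ to such a sequence, and define $y_m,z_m$ similarly. The $m$th summand of \eqref{eq:split} becomes $k_m$ times the determinant with rows $(x_l,y_l,z_l)$, $m\le l\le m+2$. Here $(k_m)$ has multiplier $(\alpha\beta\gamma)^{-1}$. Put
\[
 w_m=x_my_{m+1}-x_{m+1}y_m,\qquad u_m=k_mx_mw_{m+1}-k_{m-1}x_{m+1}w_{m-1}.
\]
These sequences have multipliers $\alpha\beta$ and $\alpha/\gamma$. The coefficient of $z_m$ in $T$ is
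\[
 k_mw_{m+1}+k_{m-2}w_{m-2}-k_{m-1}\frac{x_{m+1}w_{m-1}+x_{m-1}w_m}{x_m}=\frac{u_m-u_{m-1}}{x_m}.
\]
So $L(X)$ is invertible exactly when the three maps $y\mapsto w$, $w\mapsto u$ and $u\mapsto(u_m-u_{m-1})$ between $n$-dimensional spaces are injective.

The kernel of the first consists of multiples of $x$, and is nonzero exactly when $\alpha=\beta$. The kernel of the third consists of constant sequences, and is nonzero exactly when $\alpha=\gamma$. The kernel of the second is given by $w_{m+1}=r_mw_{m-1}$, where $r_m=k_{m-1}x_{m+1}/(k_mx_m)$ has period $n$. As $n$ is odd, it is nonzero exactly when $(\alpha\beta)^2=r_1\cdots r_n=\alpha^2\beta\gamma$, that is, when $\beta=\gamma$.

This proves the first two assertions. A polynomial without zeros on the torus is a monomial, and a translation-invariant monomial of degree $n$ is $\prod X_i$. The last assertion follows by symmetry in the variables.
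\end{proof}

\begin{lemma}\label{lem:recognition}
Suppose that the terms of a tensor $T$ are exactly the orderings of the sets $\{m,m+1,m+2\}$, $m\in G$, and that the following conditions hold.
\begin{enumerate}
\item[\textup{(S2)}] For all $i,j$, the vectors $e_ie_j$ and $e_je_i$ are linearly dependent, and likewise after any permutation of the variables.
\item[\textup{(S3)}] $t_{ijk}t_{jki}t_{kij}+t_{jik}t_{kji}t_{ikj}=0$ for all distinct $i,j,k$.
\end{enumerate}
Then $T$ has the shape \eqref{eq:split}. If $T$ is the split tensor of a presemifield, this presemifield is a determinant algebra.
\end{lemma}
\begin{proof}
Fix $m$ and abbreviate $t_{m+p,m+q,m+r}$ to $t_{pqr}$. Put $c_m=1$ and
\[
 a_m=-\frac{t_{120}}{t_{021}},\quad a_m'=-\frac{t_{201}}{t_{102}},\quad
 b_m=-\frac{t_{210}}{t_{201}},\quad b_m'=-\frac{t_{021}}{t_{012}},\quad
 \kappa_m=\frac{t_{012}}{b_m}.
\]
By (S3), the six coefficients are those of the $m$th summand of \eqref{eq:split}, with $a_m',b_m'$ in place of $a_{m+1},b_{m+1}$. Condition (S2) for the indices $m+1,m+2$ gives $a_m'=a_{m+1}$ and $b_m'=b_{m+1}$.

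For a split tensor, each of the sequences $a_m,b_m,\kappa_m$ consists of the conjugates of one element of $F$. The factor $\kappa_0$ is absorbed by using $\kappa_0z$ as the third variable and $c=\kappa_0/\kappa_0^\sigma$.
\end{proof}

The presemifields of \cite{NZ} satisfy these hypotheses. They are the determinant algebras with $(\alpha:\beta:\gamma)=(1:\omega:\omega^2)$, where $\omega$ is a primitive cube root of unity.

\section{Critical Triples and Their Genus}\label{sec:genus}

Throughout this section $n$ is an odd prime and $T$ is a normal form.

\subsection{Tight sets}

A nonempty proper subset $I\subset G$ is \emph{tight} for $X$ if $L(X)$ has corank $|I|$ generically on $H_I$. Every singleton is tight. By \eqref{eq:corank}, the corank is then $|I|$ at every point whose set of zero coordinates is exactly $I$. The kernels in $Y$ form a vector bundle over these points, and we let $C_I$ be its closure. Tight sets for $Y$ and $Z$ are defined in the same way.

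\begin{proposition}\label{prop:components}
Apart from $X=0$ and $Y=0$, the irreducible components of the scheme $W=\{(X,Y):XY=0\}$ are the varieties $C_I$ with $I$ tight. They have dimension $n$, and $W$ is generically reduced along each of them.
\end{proposition}
\begin{proof}
Every component has dimension at least $n$. The points $X$ with zero set $I$ form a set of dimension $n-|I|$, and the fibres above them have dimension at most $|I|$. This gives the list of components and their dimension.

Take a generic $X\in H_I$, and let $N(\xi)$ be the restriction of $L(\xi)$ to the two kernels of $L(X)$. By Lemma~\ref{lem:FA}, it depends only on $\xi_I=(\xi_i)_{i\in I}$. The lowest term of $\det L(X+\epsilon\xi)$ shows that $\det N(\xi)$ is a nonzero multiple of $\prod_{i\in I}\xi_i$. The preceding dimension count, applied to $N$, shows that $\{(\xi_I,Y):N(\xi)(Y,\cdot)=0\}$ has dimension at most $|I|$. Hence, for a generic $Y$ in the kernel of $L(X)$, the square linear system $N(\xi)(Y,\cdot)=0$ forces $\xi_I=0$. This means that the differential $(\xi,\eta)\mapsto\xi Y+X\eta$ is surjective.
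\end{proof}

The same components can be described starting from $Y$. So each $C_I$ is generically a vector bundle over $H_J$, for a unique set $J$ which is tight for $Y$. We call $J$ the \emph{partner} of $I$ in $Y$. Partnership is a bijection between the tight sets of any two variables, and it commutes with translations.

\subsection{The structure theorem}

For $I,J,K\subseteq G$, let $T'$ be the restriction of $T$ to $H_I\times H_J\times H_K$, with matrices $L',R',M'$. Suppose that all three have the same generic rank $r$, and call a vector \emph{regular} if its matrix has rank $r$. A \emph{leaf} is a triple $(\cX,\cY,\cZ)$ of subspaces of codimension $r$ in $H_I,H_J,H_K$ with the following properties: each contains a regular vector, and $T'$ vanishes whenever two of its arguments lie in the corresponding subspaces. A regular vector in one of the three subspaces has the other two as its kernels. So it belongs to only one leaf.

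\begin{lemma}\label{lem:alternating}
For a leaf, the three quotients $H_I/\cX$, $H_J/\cY$, $H_K/\cZ$ can be identified with one space carrying a nondegenerate alternating form $\Omega$, so that the following holds. The forms induced by $X\in\cX$, $Y\in\cY$, $Z\in\cZ$ are alternating and equal to $\Omega\mathsf a_X$, $\Omega\mathsf b_Y$, $\Omega\mathsf c_Z$, up to transposition. The operators $\mathsf a_X,\mathsf b_Y,\mathsf c_Z$ commute with one another, and each of the three families contains the identity. In particular $r$ is even.
\end{lemma}
\begin{proof}
Let $A_X,B_Y,C_Z$ be the induced matrices. By Lemma~\ref{lem:FA}, $B_YA_X^{-1}C_Z^{\mathsf T}$ is alternating whenever $X$ is regular. Let $\Omega$ be its value at one regular triple, and choose bases in which $A_X=B_Y=C_Z^{\mathsf T}=\Omega$ at that triple. Writing $A_X=\Omega\mathsf a_X$, $B_Y=\Omega\mathsf b_Y$ and $C_Z^{\mathsf T}=\Omega\mathsf c_Z$, we find that $\Omega\mathsf b_Y\mathsf a_X^{-1}\mathsf c_Z$ is always alternating. Setting two of the operators equal to the identity shows that the three forms are alternating, so that the operators are self-adjoint. Setting one equal to the identity shows that the product of the other two is self-adjoint, so that they commute.
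\end{proof}

\begin{definition}
A triple $(I,J,K)$ with at most one empty entry is \emph{critical of genus $g$} if
\[
 |I|+|J|+|K|+2g=n,
\]
the matrices $L',R',M'$ have generic rank $2g$, and there is an irreducible family of leaves sweeping out dense subsets of $H_I$, $H_J$ and $H_K$.
\end{definition}

For a critical triple and a generic $X\in H_I$, we have $\rank L(X)\le2g+|J|+|K|=n-|I|$. Equality holds by \eqref{eq:corank}. Hence the kernels of $L(X)$ lie in those of $L'(X)$. It follows that \emph{every nonempty entry of a critical triple is tight, and its partners contain the other two entries.}

\begin{theorem}\label{thm:structure}
Let $I$ be tight for $X$, with partner $J$ in $Y$. Then there is a set $K$ such that $(I,J,K)$ is critical.
\end{theorem}
\begin{proof}
Let $(X,Y)$ be generic in $C_I$. The tangent space to $C_I$ lies in $H_I\times H_J$, projects onto both factors, and satisfies $\xi Y+X\eta=0$. Hence $H_IY=XH_J$. The kernel of $L(X)$ lies in $H_J$, so this space has dimension $n-|I|-|J|$. Its annihilator
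\[
 \cZ=\{Z:T(X,H_J,Z)=0\}=\{Z:T(H_I,Y,Z)=0\}
\]
has dimension $|I|+|J|$. These annihilators form a vector bundle $\Sigma$ over an open subset of $C_I$.

Take a generic point $(X,Y,Z)$ of $\Sigma$. Let $K$ be the zero set of $Z$, and let $r$ be the rank of $M(Z)$ on $H_I\times H_J$. Every $\xi\in H_I$ lifts to a tangent vector $(\xi,\eta,\zeta)$ of $\Sigma$, and then
\[
 T(X,\cdot,\zeta)=-T(\xi,\cdot,Z)\quad\text{on }H_J.
\]
So the vectors $\zeta$ fill a space of dimension $r$ modulo $\cZ$. They also include $\cZ$ itself. If $\delta$ is the dimension of the image of $\Sigma$ in the third variable, we obtain
\[
 n-|K|\ \ge\ \delta\ \ge\ |I|+|J|+r\ \ge\ \rank M(Z)\ \ge\ n-|K|,
\]
where the last step is \eqref{eq:corank}. Thus equality holds throughout, and $\Sigma$ dominates $H_K$.

Now $M'(Z)$ has rank $r$. Both $L'(X)$ and $R'(Y)$ have kernel $\cZ$ in $H_K$, so they also have rank $n-|K|-|I|-|J|=r$. Let $\cY$ be the other kernel of $L'(X)$, and $\cX$ the other kernel of $R'(Y)$. Lemma~\ref{lem:FA} gives $T'(\cdot,\cY,\cZ)=0$ and $T'(\cX,\cdot,\cZ)=0$. By dimension, $\cX$ and $\cY$ are the kernels of $M'(Z)$, and the same lemma gives $T'(\cX,\cY,\cdot)=0$. So $(\cX,\cY,\cZ)$ is a leaf containing $(X,Y,Z)$. Finally $r$ is even by Lemma~\ref{lem:alternating}.
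\end{proof}

\begin{theorem}\label{thm:genuszero}
If $T$ has a critical triple of genus zero, then $T$ is classical.
\end{theorem}
\begin{proof}
The tensor vanishes on all translates of $H_I\times H_J\times H_K$. For a term $(i,j,k)$, the sets $i-I$, $j-J$, $k-K$ therefore cover $G$, and by counting they partition it. Let $\zeta$ be a primitive complex $n$th root of unity, and put $\widehat I=\sum_{a\in I}\zeta^{-a}$. Then
\[
 \zeta^i\widehat I+\zeta^j\widehat J+\zeta^k\widehat K=0.
\]
As $n$ is prime, $\widehat I\ne0$ for every nonempty proper $I$. If one entry, say $K$, is empty, the equation determines $j-i$. Otherwise it describes a triangle with prescribed nonzero side lengths. There are at most two such triangles up to rotation, so the terms form at most two orbits.
\end{proof}

\subsection{Kernel vectors}

Let $L^\#_{jk}$ denote the cofactors of $L(X)$. On $H_0$ the generic corank is one, so
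\begin{equation}\label{eq:cofactors}
 L^\#_{jk}=h\,\bY_j\bZ_k\qquad\text{on }H_0.
\end{equation}
Here $h$ is a polynomial, and each of $\bY(X)$, $\bZ(X)$ is a vector of homogeneous polynomials without a common factor. These vectors span the two kernels. Their zero entries are indexed by the partners of $\{0\}$. The remaining entries of each are linearly independent, because $C_{\{0\}}$ dominates the coordinate subspace of its partner.

\begin{proposition}\label{prop:kernel}
Let $2d$ be the number of $m\ne0$ for which $\{0,m\}$ is not tight for $X$.
\begin{enumerate}
\item[\textup{(i)}] Both $\bY$ and $\bZ$ have degree $d$.
\item[\textup{(ii)}] Let $(\{0\},J,K)$ be critical, and let $m\ne0$. Then at least one of the statements
\[
 X_m\mid\bY_j\ \text{ for all }j\in J+m,\qquad X_m\mid\bZ_k\ \text{ for all }k\in K+m
\]
holds. If $\{0,m\}$ is not tight, both hold.
\end{enumerate}
\end{proposition}
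\begin{proof}
By Proposition~\ref{prop:components}, the cycle $\sum_I[C_I]$ in $\PP^{n-1}\times\PP^{n-1}$ has class $(h_X+h_Y)^n$, where $h_X,h_Y$ are the hyperplane classes. Multiply by $h_X^{n-3}h_Y$. A singleton contributes $\deg\bY$, a tight pair contributes $1$, and larger sets contribute nothing. So
\[
 \binom n2=n\deg\bY+\frac{n(n-1-2d)}2 .
\]
This proves (i) for $\bY$, and the same argument applies to $\bZ$.

The sum $\sum t_{0jk}L^\#_{jk}=\partial\det L/\partial X_0$ is a nonzero multiple of $\prod_{m\ne0}X_m$. Thus $h$ is a squarefree monomial, and $X_m\mid h$ exactly when $\{0,m\}$ is tight. The cofactor $L^\#_{jk}$ vanishes on $H_m$ if $j\in J+m$ or $k\in K+m$. This gives both statements when $X_m\nmid h$. If $j\in J+m$ and $k\in K+m$, the corresponding submatrix has rank at most $2g+|J|-1+|K|-1=n-3$ on $H_m$. Then $X_m^2\mid L^\#_{jk}$, so $X_m\mid\bY_j\bZ_k$. This gives one of the two statements in every case.
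\end{proof}

The next lemma passes from hyperplanes to small coordinate subspaces.

\begin{lemma}\label{lem:descent}
Suppose that the only tight sets for $X$ are singletons and that $\bY_0=0$. For every nonempty proper $S\subset G$ and every $X\in\kk^S$, there is a nonzero $Y\in\kk^S$ with $XY=0$.
\end{lemma}
\begin{proof}
The assertion is a closed condition on $X$. We use induction on the size of $D=G\setminus S$, the case $|D|=1$ being the hypothesis. Let $|D|\ge2$ and let $X\in H_D$ be generic. For each $m\in D$, induction gives a nonzero kernel vector vanishing on $D\setminus\{m\}$. If none of these vanishes on $D$, they are linearly independent. Then $D$ is tight, a contradiction.
\end{proof}

\section{Classification in Dimension Seven}\label{sec:seven}

Until Theorem~\ref{thm:main}, let $n=7$ and let $T$ be a normal form which is not classical. By Theorem~\ref{thm:genuszero}, the sizes of the entries of any critical triple add up to $3$ or $5$. We call the list of these sizes, in any order, the \emph{shape} of the triple. Write $\Delta_{XY}$ for the set of differences $j-i$ over all terms $(i,j,k)$, and define $\Delta_{XZ}$, $\Delta_{YZ}$ and so on similarly.

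\subsection{The possible critical triples}

\begin{lemma}\label{lem:empty}
No critical triple has an empty entry.
\end{lemma}
\begin{proof}
Suppose that $(I,J,\emptyset)$ is critical. For $i\in I$ and $j\in J$, deleting row $i$ and column $j$ from $M(Z)$ leaves a matrix of rank at most five. So the cofactor $M^\#_{ij}$ vanishes identically, and by translation it does so whenever $j-i\in J-I$.

Let $I',J'$ be the partners of the tight set $\{0\}$ for $Z$. By \eqref{eq:cofactors}, $M^\#_{ij}\ne0$ for $i\notin I'$ and $j\notin J'$. Hence $J-I$ is disjoint from $(G\setminus J')-(G\setminus I')$, and the Cauchy--Davenport theorem gives
\[
 |I'|+|J'|\ge|I|+|J|+5.
\]
Each of $I',J'$ lies in a critical triple together with $\{0\}$, so it has at most four elements. It follows that $|I|+|J|=3$ and $|I'|=4$. But the critical triple containing $I'$ and $\{0\}$ then has an empty entry and total size five, which we have just excluded.
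\end{proof}

The remaining shapes are $(1,1,1)$, $(1,1,3)$ and $(1,2,2)$. In particular, tight sets have at most three elements.

\begin{lemma}\label{lem:113}
No critical triple has shape $(1,1,3)$.
\end{lemma}
\begin{proof}
Let $(\{0\},\{0\},K)$ be critical with $|K|=3$, and put $V=G\setminus K$. Then $K$ is the partner of $\{0\}$, so the four polynomials $\bZ_k$, $k\in V$, are linearly independent. The genus is one, and Lemma~\ref{lem:ranktwo} gives $T'=\det(\bx,\by,\bz)$.

Let $v$ span the kernel of $\bz:\kk^V\to\kk^3$, and let $s$ be a linear section of $\bz$. The vector $\bZ$ lies in the span of $v$ and $s(\bx)$, and it is determined there by $T(X,e_0,\bZ)=0$. So it is proportional to
\begin{equation}\label{eq:Zformula}
 f\,s(\bx)-T(X,e_0,s(\bx))\,v,\qquad f=T(X,e_0,v).
\end{equation}
Hence $d=1$ or $d=2$.

\emph{Suppose that $d=1$.} No variable divides two of the independent linear forms $\bZ_k$. Let $\pm m_0$ be the two values for which $\{0,m\}$ is not tight. By Proposition~\ref{prop:kernel}, $|(K+m_0)\cap V|\le1$, so $K$ is a progression with difference $m_0$. For every other $m\ne0$ we then have $|(K+m)\cap V|\ge2$. The same proposition now gives $X_m\mid\bY_m$ for all $m\ne0$, say $\bY_m=c_mX_m$. The identity $X\bY=0$ on $H_0$ says that
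\[
 c_je_je_j=0,\qquad c_je_ie_j+c_ie_je_i=0\qquad(i,j\ne0).
\]
In particular $0\notin\Delta_{XY}$. Let $U$ and $U'$ be the sets of $m\ne0$ with $c_m\ne0$ and $c_m=0$, respectively. If $U'\ne\emptyset$, then $\Delta_{XY}$ also misses $U-U'$, which consists of at least five nonzero elements. Then $|\Delta_{XY}|=1$ and $T$ is classical.

So $U'=\emptyset$. By translation, $e_je_i=-\mu_{ij}e_ie_j$ with $\mu_{ij}\ne0$ on every edge of the undirected graph on $G$ with difference set $\Delta_{XY}$. The product of the $\mu_{ij}$ is $1$ around every cycle that misses a vertex. If $|\Delta_{XY}|\ge4$, every Hamiltonian cycle has a chord, so the product is $1$ around all cycles. Then $\mu_{ij}=c_j'/c_i'$ for some nonzero $c_i'$, $i\in G$. The vector $(c_j'X_j)_j$ lies in the kernel of $L(X)$ for every $X$, which is impossible. Hence $\Delta_{XY}$ has two elements and $\tau=\Tr((xy^\sigma-\mu x^\sigma y)\ell(z))$, which is classical.

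\emph{Suppose that $d=2$.} Now $\{0,m\}$ is tight for exactly two values $m=\pm m_0$. The quadric $\bZ_k$ is divisible by $X_m$ for every $m\in k-K$ other than $\pm m_0$. After relabelling, $K=\{1,2,4\}$ or $K=\{0,1,2\}$. In the first case the sets $k-K$, $k\in V$, include $\{2,4,5\}$, $\{1,3,4\}$ and $\{1,2,6\}$. One of these misses $\pm m_0$, which is impossible for a quadric.

In the second case the sets $k-K$ for $k=3,4,5,6$ are $\{1,2,3\}$, $\{2,3,4\}$, $\{3,4,5\}$, $\{4,5,6\}$. If $m_0=\pm1$, then $\bZ_4$ has three factors. If $m_0=\pm2$, then $\bZ_4$ and $\bZ_5$ are both multiples of $X_3X_4$. So $m_0=\pm3$, and up to scalars
\[
 \bZ_3=X_1X_2,\qquad \bZ_4=X_2P,\qquad \bZ_5=X_5P',\qquad \bZ_6=X_5X_6
\]
with linear forms $P,P'$.

By \eqref{eq:Zformula} we may take $\bz(\bZ)=f\bx$. So the span of these four quadrics has a hyperplane consisting of $f$ times the span of the entries of $\bx$. This hyperplane meets every pencil in the span. The only reducible members of the pencil $\langle X_1X_2,X_5X_6\rangle$ are its two generators. Negating the labels if necessary, we may assume that $f$ is $X_1$ or $X_2$. If $f=X_1$, the pencil $\langle X_2P,X_5X_6\rangle$ forces $P$ to be a multiple of $X_1$, contrary to independence. So $f=X_2$. The pencil $\langle X_5P',X_5X_6\rangle$ then contains $X_2X_5$. After a change of basis in $\kk^3$, we have $\bx=(X_1,P,X_5)$, and $\bz(e_3)$ is a nonzero multiple of $(1,0,0)$.

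Thus $T'(X,Y,e_3)$ is a nonzero multiple of $Py_3-X_5y_2$, where $\by=(y_1,y_2,y_3)$. This form involves $X_5$, so there is a term $(5,j,3)$, and hence a term $(6,j+1,4)$. On the other hand, reduce the identity $T(X,Y,\bZ(X))=0$ on $H_0$ modulo $X_1$ and $X_5$. It gives $T(X,Y,e_4)X_2P\equiv0$. So every term $(i,j,4)$ has $i\in\{0,1,5\}$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:122}
No critical triple has shape $(1,2,2)$.
\end{lemma}
\begin{proof}
All tight sets now have at most two elements. Let $(\{0\},J,K)$ be critical with $|J|=|K|=2$. Then $J$ and $K$ are the partners of $\{0\}$. So a singleton for $Y$ has as its partner in $X$ a pair $I$, and a singleton for $Z$ has as its partner in $X$ a pair $I'$.

The critical triple containing $I'$ and that singleton has shape $(1,2,2)$. Hence the partner of $I'$ in $Y$ is a pair, whereas that of $I$ is a singleton. So $I$ and $I'$ are not translates, and $d\le1$. The five nonzero entries of $\bY$ are therefore independent linear forms, and so are those of $\bZ$. Choose $m$ with $(J+m)\cap J=(K+m)\cap K=\emptyset$. By Proposition~\ref{prop:kernel}, two independent linear forms are divisible by $X_m$, which is absurd.
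\end{proof}

\subsection{The restriction to three hyperplanes}

It follows that all tight sets are singletons. After shifting labels, $(\{0\},\{0\},\{0\})$ is critical of genus two. From now on $T'$ is the restriction of $T$ to $H_0\times H_0\times H_0$. Proposition~\ref{prop:kernel} gives, for every ordering of the variables,
\begin{equation}\label{eq:cubic}
 \deg\bY=3,\qquad X_m\mid\bY_m\quad(m\ne0).
\end{equation}
Lemma~\ref{lem:descent} also applies for every ordering. With $|S|=1$ it shows that \emph{every term has three distinct indices}. With $|S|=2$ it gives (S2). With $|S|=3$ it shows that the restriction of $T$ to $\kk^S$ is singular, which is (S3).

\begin{lemma}\label{lem:concise}
If $0\ne v\in H_0$, then $L'(v)\ne0$. The same holds for $R'$ and $M'$.
\end{lemma}
\begin{proof}
Suppose that $L'(v)=0$. Then $L(v)$ has rank at most two, so $v$ has at most two nonzero coordinates.

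\emph{One nonzero coordinate.} We may take $v=e_1$. Every term then has $j=i-1$ or $k=i-1$. So
\[
 T=\sum_{m\in G}X_{m+1}\bigl(Y_mz_m(Z)+y_m(Y)Z_m\bigr)
\]
for linear forms $y_m,z_m$, and only $m=1,\ldots,5$ contribute to $T'$. Take a generic point $(X,Y,Z)$ of a generic leaf. The equation $T'(\cdot,Y,Z)=0$ says that
\[
 \lambda_m:=y_m(Y)/Y_m=-z_m(Z)/Z_m\qquad(1\le m\le5).
\]
Any vector with the same ratios as $Y$ lies in the kernel $\cY$ of $M'(Z)$, which has dimension two. So $\lambda=(\lambda_m)$ ranges over a set of dimension at least four.

Put $\eta_m=X_{m+1}Y_m$. The equation $T'(X,Y,\cdot)=0$ reads $\sum_{m=1}^5\eta_m(z_m+\lambda_mZ_m)=0$. Its coefficients of $Z_1,\ldots,Z_5$ express $\lambda$ as a function of $\eta\in\PP^4$. Its coefficient of $Z_6$ is a linear condition on $\eta$, which must therefore be trivial. Thus none of $z_1,\ldots,z_5$ involves $Z_6$. By translation, and because terms have distinct indices, $z_m$ is a multiple of $Z_{m-1}$. Likewise $y_m$ is a multiple of $Y_{m-1}$, and $T$ is classical.

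\emph{Two nonzero coordinates.} We may take them to be $a$ and $a+1$ with $1\le a\le3$. By translation, $t_{a+m,j,k}$ and $t_{a+m+1,j,k}$ vanish together unless $m\in\{j,k\}$. For fixed $j\ne k$, the set of $i$ for which $(i,j,k)$ is a term is thus a union of the two arcs into which $G$ is cut after $a+j$ and after $a+k$. An arc can occur only if it misses $j$ and $k$. It follows that there are sets $A_+,A_-\subseteq\{1,\ldots,a\}$ such that the terms are the translates of
\[
 (a+r,0,\delta)\quad(\delta\in A_+),\qquad (a+r,\delta,0)\quad(\delta\in A_-),\qquad 1\le r\le\delta.
\]
Since there are more than two orbits, we may assume, exchanging $Y$ and $Z$ if necessary, that $A_+$ has an element $\delta\ge2$. If $a=2$, then $e_3e_0$ has $2$ in its support, while $e_0e_3$ has support $\{5\}$. This contradicts (S2).

So $a=3$. Put $B_\pm=A_\pm\cap\{2,3\}$. The products on $S=\{0,2,4\}$ have the following supports:
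\[
\begin{array}{c|c|c|c|c|c}
 e_0e_2&e_2e_0&e_2e_4&e_4e_2&e_4e_0&e_0e_4\\\hline
 2+B_+&7-B_-&4+B_+&2-B_-&A_+&4-A_-
\end{array}
\]
The three pairs of products are supported in the disjoint sets $\{4,5\}$, $\{6,0\}$, $\{1,2,3\}$, and the first member of each pair is nonzero. For generic $X\in\kk^S$, Lemma~\ref{lem:descent} gives $0\ne Y\in\kk^S$ with $XY=0$. Each pair must cancel separately, so $Y$ has full support and the two members of each pair have equal supports. Hence $A_+=4-A_-$ and $B_+=5-B_-$, which forces $A_+=A_-=\{1,2,3\}$.

The terms are now all orderings of the translates of $\{0,1,4\}$ and $\{0,2,4\}$. By (S2), $e_je_i=-\mu_{ij}e_ie_j\ne0$ for all $i\ne j$. By (S3), the product of the $\mu_{ij}$ is $1$ around each of these fourteen triangles. The same holds after permuting the variables.

The triangles inside $S=\{1,2,3,5,6\}$ are the consecutive triples of the pentagon $(3,6,2,5,1)$. By Lemma~\ref{lem:recognition}, the restriction of $T$ to $\kk^S$ has the shape \eqref{eq:split} with $n=5$. It is singular by Lemma~\ref{lem:descent}. By Theorem~\ref{thm:division} we may assume that $\alpha=\beta$, which says that the product of the $\mu_{ij}$ around the pentagon is $1$. So $\mu_{ij}=c_j/c_i$ on $S$ for suitable nonzero $c_i$.

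The triangles $451$, $416$, $462$ extend this description to the vertex $4$ and the edges they contain. The triangles $063$, $035$, $052$, $024$, $041$ extend it to the vertex $0$. The triangle $034$ extends it to the last edge $34$. Then $(c_jX_j)_j$ lies in the kernel of $L(X)$ for every $X$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:sum}
In each variable there is a decomposition $H_0=E_1\oplus E_2$ into three-dimensional subspaces such that
\[
 T'=\det(\bx_1,\by_1,\bz_1)+\det(\bx_2,\by_2,\bz_2),
\]
where $\bx_r,\by_r,\bz_r$ are the projections onto $E_r^X,E_r^Y,E_r^Z$, each identified with $\kk^3$. Every $E_r$ lies in a coordinate subspace of dimension four.
\end{proposition}
\begin{proof}
The generic leaves form an irreducible family of dimension four, and each consists of three two-dimensional spaces. By Lemma~\ref{lem:alternating}, $X\in\cX$ induces an alternating $4\times4$ matrix $A_X$. Its Pfaffian is a nonzero quadratic form on $\cX$. By Lemma~\ref{lem:concise}, $L'$ has rank exactly two at each root of this form.

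In bases adapted to the leaf, and for $X\in\cX$,
\[
 L(X)=\begin{pmatrix}A_X&0&*\\0&0&*\\ *&*&*\end{pmatrix}
\]
with blocks of sizes $4,2,1$. The generic kernels lie in $\cY$ and $\cZ$, so only the cofactors of the middle block can be nonzero. Each of those is divisible by $\det A_X$. Hence the square of the Pfaffian divides $X_1\cdots X_6$ on $\cX$. So at least two of these coordinates vanish at a simple root, and at least four vanish at a double root.

Pass to an irreducible finite cover of the family on which the roots are single-valued. Let $\cR\subset\PP(H_0)$ be the closure of the locus of one root. The leaves through a given root have $\cY$ inside its four-dimensional kernel. Distinct leaves share no regular vector, so these leaves form a family of dimension at most two. Thus $\dim\cR\ge2$. This excludes a double root, and places $\cR$ in a coordinate $\PP^3$. If $\cR$ were that whole $\PP^3$, then $L$ would have corank at least three on it, giving a tight set of size three. So $\cR$ is an irreducible surface. The same holds in the other variables.

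The kernels of $A_X$ at the two roots are complementary, and they are the eigenspaces of the operators $\mathsf a_X$. They are orthogonal for $\Omega$, hence nondegenerate. The operators $\mathsf b_Y,\mathsf c_Z$ preserve them. They act on each by scalars, since an alternating form on a plane is a multiple of $\Omega$. We can therefore number the roots $X^{(r)},Y^{(r)},Z^{(r)}$, $r=1,2$, in such a way that there are four-dimensional spaces $\cX_r\supset\cX$, $\cY_r\supset\cY$, $\cZ_r\supset\cZ$ with the following property. The kernels of $L'(X^{(r)})$ are $\cY_r,\cZ_r$, those of $R'(Y^{(r)})$ are $\cX_r,\cZ_r$, and those of $M'(Z^{(r)})$ are $\cX_r,\cY_r$. Let $E_r^X$ be the span of the surface $\cR_r^X$ traced by $X^{(r)}$, and define $E_r^Y,E_r^Z$ likewise.

Fix a generic leaf. The leaves with the same root $X^{(1)}$ form a family of dimension two, and all have the same $\cY_1$ and $\cZ_1$. Since $T'(\cdot,Y^{(1)},\cZ_1)=0$, all of them contain $Y^{(1)}$. Each is then determined by its root $Y^{(2)}$, so these roots are dense in $\cR_2^Y$. Hence $E_2^Y\subseteq\cY_1$. Letting the leaf vary gives $T'(E_1^X,E_2^Y,\cdot)=0$.

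If $E_2^Y$ had dimension four, it would equal $\cY_1$ and contain $\cY$ for every generic leaf. This is impossible, so it has dimension three and $\cR_2^Y=\PP(E_2^Y)$. The same arguments apply to every pair of variables and to both roots. As the leaves sweep out $H_0$, we get $H_0=E_1\oplus E_2$ in each variable, and $T'$ is the direct sum of its restrictions to $E_r^X\times E_r^Y\times E_r^Z$. Lemma~\ref{lem:ranktwo} applies to both summands.
\end{proof}

In particular, for $0\ne X\in H_0$ the matrix $L'(X)$ has rank two if $X\in E_1\cup E_2$, and rank four otherwise.

\subsection{Determination of the terms}

Let $\rho_X,\rho_Y,\rho_Z$ be the ranks of $L(e_0),R(e_0),M(e_0)$. These are the determinant-vertex ranks of \cite{NZ}.

\begin{lemma}\label{lem:vertex}
At least one of $\rho_X,\rho_Y,\rho_Z$ is at least four.
\end{lemma}
\begin{proof}
Suppose not. Then in each variable every $e_i$, $i\ne0$, lies in $E_1\cup E_2$. So $E_1^X=\kk^P$ and $E_1^Y=\kk^Q$ with $|P|=|Q|=3$, and each $E_2$ is spanned by the remaining basis vectors of $H_0$.

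Suppose that $\rho_X=2$. For $i\ne0$, the matrix $L(e_i)$ has the same rank as its submatrix $L'(e_i)$. So $e_ie_j\ne0$ and $j\ne0$ imply $T'(e_i,e_j,\cdot)\ne0$. Hence $P+\Delta_{XY}\subseteq Q\cup\{0\}$, and $|\Delta_{XY}|\le2$. Choosing $i$ with $0\in i+\Delta_{XY}$ gives $\rank L'(e_i)\le1$, a contradiction. By symmetry, all three ranks equal three.

By translation, deleting row and column $m$ from $L(e_0)$ lowers its rank for every $m\ne0$. So each of the six nonzero indices labels a row or a column which is not in the span of the others. There are at most three such rows and three such columns. Hence $L(e_0)$ consists of an invertible $3\times3$ block, and $\Delta_{XY},\Delta_{XZ}$ are complementary in $G\setminus\{0\}$. The same holds in the other two variables. It follows that
\[
 \Delta_{XY}=\Delta_{YZ}=\Delta_{ZX}=:\Delta,\qquad \Delta\cap(-\Delta)=\emptyset.
\]

Record a term by its differences $(j-i,k-j,i-k)\in\Delta^3$. No transposition of a term is a term, so by (S3) the three rotations of a term cannot all be terms. On the other hand, the invertible block supplies three terms whose first differences exhaust $\Delta$ and whose third differences do so too. After relabelling, $\Delta=\{1,2,4\}$ or $\Delta=\{1,2,3\}$. In the first case the triples with sum zero are the permutations of $(1,2,4)$, and the three terms are rotations of one another. In the second case the three terms include $(1,3,3)$ and $(3,3,1)$. Permuting the variables cyclically shows that $(3,1,3)$ occurs as well. Both cases are contradictory.
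\end{proof}

We may now assume that $\rho_X\ge4$.

\begin{lemma}\label{lem:pencil}
There is no two-dimensional space of vectors $X$ with $\rank L(X)\le3$.
\end{lemma}
\begin{proof}
By \eqref{eq:corank}, such a space lies in a coordinate subspace of dimension three. It contains no $e_i$, so each pair of the three indices is the support of one of its vectors. Two of these pairs have differences $s$ and $s'$ with $s'\ne\pm s$.

Consider the vector with difference $s$. Five of its translates lie in $H_0$. They are independent, and their supports are the edges of the path $s,2s,\ldots,6s$. They lie in $E_1\cup E_2$, say three in $E_1$ and two in $E_2$. As $E_1$ involves at most four coordinates, the three edges are consecutive. So the support of $E_1$ is a four-term progression with difference $s$. The support of $E_2$ contains $\{4s,5s,6s\}$, $\{s,2s,3s\}$ or $\{s,2s,5s,6s\}$.

A four-term progression in $G$ determines its difference up to sign. The same argument for $s'$ therefore shows that the support of $E_2$ is a four-term progression with difference $s'$. Its complement is a three-term progression with difference $s'$ containing $0$. The only three-term progression containing $0$ inside $\pm\{0,s,2s,3s\}$ has difference $\pm s$. So the third possibility holds, the complement is $\{0,3s,4s\}$, and $s'=\pm3s$. By symmetry $s=\pm3s'=\pm2s$, which is impossible.
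\end{proof}

\begin{proposition}\label{prop:terms}
After relabelling, the terms of $T$ are exactly the orderings of the sets $\{m,m+1,m+2\}$.
\end{proposition}
\begin{proof}
Let $\Lambda_r:H_0\to E_r^X$ be the linear map defined by $\bx_r(\Lambda_rY)=\by_r(Y)$, and put $q_r(Y)=T(\Lambda_rY,Y,e_0)$. For generic $Y\in H_0$, the kernel of $R'(Y)$ in $X$ is spanned by $\Lambda_1Y$ and $\Lambda_2Y$. So the cubic kernel vector of $R(Y)$ is
\[
 \bX=q_2(Y)\Lambda_1Y-q_1(Y)\Lambda_2Y.
\]
Neither $q_r$ is zero, since the six nonzero entries of $\bX$ are independent.

We claim that $q_r$ is irreducible. It vanishes on the kernel of $\by_r$. If it were reducible, it would therefore have a linear factor $l$ which is a combination of the entries of $\by_r$. Let $X$ be a nonzero vector in the two-dimensional space $\Lambda_r(\ker l)$. The vectors $Y\in H_0$ with $\Lambda_rY\in\langle X\rangle$ form a four-dimensional space on which $q_r$ vanishes. They all satisfy $XY=0$, so $\rank L(X)\le3$. This contradicts Lemma~\ref{lem:pencil}.

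Two coordinates vanish on $E_2^X$, so we may take them as the first two entries of $\bx_1$. Call their indices $\Pi_1=\{a,a'\}$. Then $\bX_a$ is $q_2$ times the first entry of $\by_1$. By \eqref{eq:cubic} it is divisible by $Y_a$, so that entry is a multiple of $Y_a$. The same argument applies to $a'$, to the variable $Z$, and to the second summand, which has its own pair $\Pi_2$. Thus the first two rows of the $r$th determinant in Proposition~\ref{prop:sum} consist of multiples of $X_i,Y_i,Z_i$ for the two indices $i\in\Pi_r$. Consequently the index set of every term of $T'$ contains $\Pi_1$ or $\Pi_2$.

Let $S$ be the index set of a term of $T$. Exactly four translates of $S$ avoid $0$, and each of them contains $\Pi_1$ or $\Pi_2$. A given pair lies in at most two translates of $S$. It lies in two only when $S$ is a progression with the same difference as the pair. So every such $S$ is a progression with the difference of $\Pi_1$, which we take to be $1$. Each $\Pi_r$ lies in two of the sets $\{1,2,3\},\ldots,\{4,5,6\}$, so the pairs are $\{2,3\}$ and $\{4,5\}$.

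The terms on $\{1,2,3\}$ and $\{2,3,4\}$ come only from the determinant with pair $\{2,3\}$. They are therefore permuted by exchanging the indices $2$ and $3$. By translation, the set of orderings which occur is stable under exchanging the last two, and the first two, elements of a progression. These exchanges generate the symmetric group, so all six orderings occur.
\end{proof}

\begin{theorem}\label{thm:main}
Let $q>4802$ be a prime power. Every seven-dimensional presemifield over $\F_q$ is isotopic to a field, a generalized twisted field or a determinant algebra.
\end{theorem}
\begin{proof}
Since $4802=2\cdot7^4$, Lemma~\ref{lem:normal} gives a normal form. If it is not classical, it satisfies (S2) and (S3), and its terms are given by Proposition~\ref{prop:terms}. Apply Lemma~\ref{lem:recognition}. The permutations of variables made along the way preserve each of the three families.
\end{proof}

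\begin{remark}
The bound on $q$ enters only through Lemma~\ref{lem:normal}. For every $q$, the proof classifies the seven-dimensional presemifields whose three determinants split into linear factors. Some restriction is necessary. For $q=2$ the list contains only the field, while Knuth's binary semifield of order $2^7$ is not isotopic to a field \cite{KnuthBinary}.
\end{remark}

\subsection{The number of isotopy classes}

\begin{proposition}\label{prop:count}
Let $n\ge5$ be prime. The field, the proper generalized twisted fields and the determinant algebras of dimension $n$ over $\F_q$ form disjoint sets of
\[
 1,\qquad\binom{n-1}2(q-2),\qquad\frac{n-1}2(q-2)(q-3)
\]
isotopy classes, respectively.
\end{proposition}
\begin{proof}
All these presemifields are given by normal forms; for twisted fields see \cite[Proposition~4.8]{NZ}. By unique factorization of the determinants, an isotopism between normal forms consists of three maps $x\mapsto ux^{q^i}$; compare \cite[Lemma~4.7]{NZ}. It preserves the number of orbits of terms, which is $1$, $2$ or $6$.

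A proper twisted field $xy-cx^{q^t}y^{q^s}$ has $s,t,s-t\ne0$ in $G$ and $\N(c)\ne0,1$. Scaling the variables replaces $c$ by an arbitrary element of the same norm. A shift of labels can only preserve the two orbits or exchange them, and an exchange sends $(s,t,\N(c))$ to $(-s,-t,\N(c)^{-1})$. This gives the second number.

For a determinant algebra with $\sigma(x)=x^{q^s}$, the differences $j-i$ on its six orbits are $s,s,-s,-s,2s,-2s$. The same holds for the other pairs of variables. As in \cite[Theorem~5.4]{NZ}, an isotopism must therefore shift all three sets of labels equally and preserve $\pm s$. By Lemma~\ref{lem:recognition}, $\sigma$ and $\sigma^{-1}$ give the same family. Fix one of them. With labels given by its powers,
\[
 \frac{\N(a)}{\N(b)}=\prod_{m\in G}\left(-\frac{t_{m+1,m,m+2}}{t_{m,m+1,m+2}}\right)
\]
is unchanged by scalings and common shifts. So is $\N(b)/\N(c)$.

Conversely, these two ratios determine the class. Allow a factor $\kappa\in F^\times$ inside the trace in \eqref{eq:family}. At the cost of changing $\kappa$, we may multiply $a,b,c$ by a common element. By Hilbert's Theorem~90, scaling the variables lets us replace each of them by any element of the same norm. It remains to remove $\kappa$. Scaling all three variables by $u$ multiplies $\kappa$ by $u^{1+\sigma+\sigma^2}$ and preserves $a,b,c$. If $u^{1+\sigma+\sigma^2}\in\F_q$, then $u^{\sigma^3}=u$ and so $u\in\F_q$. Hence $u\mapsto u^{1+\sigma+\sigma^2}$ is a bijection of $F^\times/\F_q^\times$, and $\kappa$ can be reduced to $1$. There are $(q-2)(q-3)$ ratios $(\alpha:\beta:\gamma)$ with distinct nonzero entries, which gives the third number.
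\end{proof}

\begin{corollary}\label{cor:planes}
For every prime power $q>4802$, the seven-dimensional division algebras over $\F_q$ form exactly $3q^2-11$ classes under $\F_q$-linear isotopy. For every prime $p>4802$, there are exactly $3p^2-11$ semifield planes of order $p^7$ up to isomorphism.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:main} and Proposition~\ref{prop:count}, the number of classes is
\[
 1+15(q-2)+3(q-2)(q-3)=3q^2-11.
\]
For $q=p$ every isotopism is $\F_p$-linear, and isotopy classes correspond to isomorphism classes of planes \cite{Albert60}.
\end{proof}

\end{document}
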